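\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Proton Mass Shift in Muonic Hydrogen at Order $\alpha^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We calculate how the rest energy of the proton depends on the state of the bound muon or electron,
one order beyond two-photon exchange. The shift linear in the magnetic field of the lepton,
which has been attributed to the chiral condensate, is already contained in the hyperfine energy.
For the quadratic shift we obtain the Coulomb correction of order $\alpha^6$ in closed form,
for a Dirac lepton and dipole excitations of arbitrary energy.
We show that the leading inelastic term which distinguishes the muon from the electron is fixed by the
static polarizabilities, whatever the structure of the proton.
It changes the Lamb shift of muonic hydrogen by $-0.60(7)\,\mu$eV, twice the uncertainty
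now assigned to the whole three-photon exchange.
\end{abstract}
\maketitle

\section{introduction}
An external field changes the internal state of the proton, and hence its rest energy.
In muonic hydrogen the field is supplied by the muon, so the change depends on the atomic state.
Iwazaki\cite{iwazaki} estimated it from the response of the chiral condensate to the magnetic field of the muon.
He found a term linear in the field, possibly as large as $0.1$ meV, and suggested that it explains
the discrepancy of $0.31$ meV known as the proton radius puzzle\cite{crema}.

The established shift is quadratic in the field and is governed by the electric and magnetic polarizabilities
$\alpha_E$ and $\beta_M$. It starts at order $\alpha^5$ with two-photon exchange\cite{ks,fp}
and contributes about $10\,\mu$eV to the muonic Lamb shift\cite{alp,review}.
The next order, inelastic three-photon exchange, is known only in special cases.
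Ericson and H\"ufner\cite{eh} treated the states with $l\ge1$.
Friar\cite{friar} and Pachucki\cite{pachucki} obtained the Coulomb distortion of the $S$ states
for a nonrelativistic muon and a nuclear excitation energy far below the muon mass.
Pachucki, Patk\'o\v{s} and Yerokhin\cite{ppy} treated muonic and electronic deuterium.
The excitation energies of the proton exceed the muon mass, and to our knowledge its $S$ states have not been
calculated at this order. Ref.~\cite{ppy} expected that the effect could be absorbed in two effective radii
of the elastic correction. The standard compilation\cite{review} lists $0.0$ for the
Coulomb distortion in muonic hydrogen and $-1.3(3)\,\mu$eV for three-photon exchange.

In this paper we derive the Coulomb correction of order $\alpha^6$ for electric and magnetic dipole
excitations with any ratio of the excitation energy to the lepton mass $m$.
We then show that its term proportional to $m^4$, given in Eq.~(\ref{main}), holds for the real proton.
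This term cannot be absorbed in the effective radii.
Its logarithm of $\alpha$ has the same coefficient as in Friar's formula.
The new results are the closed relativistic formula, the constant under the logarithm, the magnetic term,
and their independence of the proton model.

Before doing so we dispose of the linear term.
Eq.~(4) of Ref.~\cite{iwazaki} can be written as
\begin{equation}
\delta M=-\delta\vec\mu\cdot\delta\vec B,\qquad
\delta\vec\mu=-\frac{e^2M\vec B_i}{48\pi^2F_\pi^2m_\pi^2},
\end{equation}
where $M$ is the proton mass, $\delta\vec B$ is the applied field, and the intrinsic field $\vec B_i$ is proportional
to the proton spin. The same shift occurs when $\delta\vec B$ is produced by a laboratory magnet.
Thus $\delta\vec\mu$ is part of the measured magnetic moment, and adding it to the hyperfine energy
counts it twice. The same is true of any mechanism linear in the field, because the linear response
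is by definition described by the form factors. The quadratic response of the condensate is likewise part of the
measured polarizabilities.

\vspace{0.3cm}
To find the quadratic shift we first consider a model. It is a static nucleus of charge $Z$
with one electric and one magnetic dipole excitation of energy $\varepsilon$, so that the polarizabilities
at frequency $w$ are $\alpha_E$ and $\beta_M$ times $\varepsilon^2/(\varepsilon^2-w^2)$.
Several excitations can be added linearly.
We use Gaussian units with $\hbar=c=1$. The Bohr radius is $a=1/(mZ\alpha)$, and
$\phi^2=1/(\pi n^3a^3)$ is the density of the $nS$ state at the origin.
We keep $Z$ to count Coulomb photons. Two-photon exchange in the Coulomb field gives\cite{ppy}
\begin{equation}
\label{master}
\delta M=-\int\frac{dw}{2\pi i}\,\frac{\varepsilon^2}{\varepsilon^2-w^2}\,
\big(\alpha_EF_E+\beta_MF_M\big),\qquad
F(w)=\sum_i\langle\psi|U_i(-w)\frac{1}{H-E-w}U_i(w)|\psi\rangle .
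\end{equation}
Here $H$ is the Dirac--Coulomb Hamiltonian and $H\psi=E\psi$.
The contour runs up the imaginary axis and passes to the left of the poles of all positive energy states.
The vertices are the interactions of the lepton with unit oscillating dipoles. In the Lorenz gauge they are
\begin{equation}
U_i^E=\sqrt\alpha\,(-\partial_ig+iw\,\alpha_i\,g),\qquad
U_i^M=\sqrt\alpha\,(\vec\alpha\times\vec\nabla g)_i,\qquad
g=\frac{e^{-\kappa r}}{r},\quad \kappa=\sqrt{-w^2},
\end{equation}
where $\alpha_i$ are the Dirac matrices.
We divide the contour at $|w|=\sigma$, with $m(Z\alpha)^2\ll\sigma\ll mZ\alpha$, and begin with the $S$ states.

For $|w|>\sigma$ we expand $F$ in $Z\alpha$. This is justified at distances $r\ll a$.
Distances $r\sim a$ are reached only when $|w|\lesssim mZ\alpha$.
There $|w|$ is much larger than the binding energy, so their contribution to $F$ is
$-\sum_i\langle U_i(-w)U_i(w)\rangle/w$, up to relative corrections $Z\alpha$ and $m(Z\alpha)^2/|w|$.
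This expression is odd in $w$ and cancels between the two halves of the contour, both before and after the expansion.

To first order the wave function and the resolvent are
\begin{equation}
\label{wf}
\psi=\phi\Big[1+Z\alpha\Big(-mr+\frac i2\,\vec\alpha\cdot\vec n\Big)\Big]u,\qquad
\frac1{H-E-w}=G_0+Z\alpha\,G_0\frac1rG_0,\qquad
G_0=\frac{H_0+m+w}{\vec p^{\,2}+\lambda^2},
\end{equation}
where $u$ is a spinor at rest, $\vec n=\vec r/r$, $H_0$ is the free Dirac Hamiltonian and $\lambda^2=\kappa^2-2mw$
with ${\rm Re}\,\lambda>0$. We introduce
\begin{equation}
h=\frac1{\vec p^{\,2}+\lambda^2}\,g=\frac{e^{-\kappa r}-e^{-\lambda r}}{(\lambda^2-\kappa^2)\,r},\qquad
b_1=h''+w^2h,\quad b_2=\frac{h'}r+w^2h,\quad b_3=h''+\frac{h'}r .
\end{equation}
With $\sigma_i^L=n_i\,\vec\sigma\cdot\vec n$ and $\sigma_i^T=\sigma_i-\sigma_i^L$, the upper and lower components
of $G_0U_iu$ are
\begin{equation}
G_0U_i^Eu=\sqrt\alpha\begin{pmatrix}-2mh'n_i+iwh'(\vec\sigma\times\vec n)_i\\ i(b_1\sigma_i^L+b_2\sigma_i^T)\end{pmatrix},
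\qquad
G_0U_i^Mu=\sqrt\alpha\begin{pmatrix}-(2h'/r)\sigma_i^L-b_3\sigma_i^T\\ wh'(\vec\sigma\times\vec n)_i\end{pmatrix},
\end{equation}
acting on the Pauli spinor. The row $u^\dagger U_i(-w)G_0$ is the adjoint of $G_0U_i(w)u$,
taken as if $w$, $g$ and $h$ were real.
Writing $F=F^{(0)}+4\pi\alpha(Z\alpha)\phi^2K$, we find at lowest order
\begin{equation}
\label{F0}
F_E^{(0)}=4\pi\alpha\phi^2\,\frac{m(\kappa+2\lambda)-w(2\kappa+\lambda)}{(\kappa+\lambda)^2},\qquad
F_M^{(0)}=4\pi\alpha\phi^2\,\frac{w(\kappa+2\lambda)}{(\kappa+\lambda)^2}.
\end{equation}
The correction is $K=C+W$, where $C$ comes from the resolvent and $W$ from the two wave functions:
\begin{align}
C_E&=\int dr\,r\,\big[(4m^2+2w^2)h'^2+b_1^2+2b_2^2\big],\label{CE}\\
W_E&=\int dr\,r^2\big[-4m^2rg'h'+2w(m+w)gh'-g'b_1-2mw\,rg\,(b_1+2b_2)\big],\label{WE}\\
C_M&=\int dr\,r\,\big[4h'^2/r^2+2b_3^2+2w^2h'^2\big],\label{CM}\\
W_M&=\int dr\,r^2\big[2g'b_3-4mw\,rg'h'\big].\label{WM}
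\end{align}

Since $h'(0)=-1/2$, these integrals diverge at most logarithmically at $r=0$, with coefficients
independent of $w$ and $m$. We cut them off at $r=r_0$.
Another cutoff would only add a constant to $K$.
All terms reduce to
\begin{equation}
\int_{r_0}^\infty\frac{e^{-sr}}{r^{k+1}}\,dr\ \to\ \frac{(-s)^k}{k!}\,(H_k-L),\qquad L=\ln(sr_0)+\gamma_E,
\end{equation}
and to convergent integrals of powers times exponentials.
Here $H_k=1+\frac12+\dots+\frac1k$ with $H_0=0$, $\gamma_E$ is Euler's constant, and we omit negative powers of $r_0$,
which cancel in the sum. In particular, for $g_\mu=e^{-\mu r}/r$ and $s=\mu+\nu$,
\begin{gather}
\int dr\,r\,g_\mu g_\nu\to-L,\qquad
\int dr\,r\,g_\mu'g_\nu'\to-\frac{s^2}4+\frac{\mu^2+\nu^2}2L,\nonumber\\
\int dr\,r\Big(g_\mu''g_\nu''+\frac{2g_\mu'g_\nu'}{r^2}\Big)\to
\frac{3s^4}{16}-\frac{\mu\nu s^2}2-\frac{(\mu^2+\nu^2)^2}4L .
\end{gather}
We define
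\begin{equation}
x=\frac\lambda\kappa,\qquad D=x^2-1=\frac{2m}w,\qquad \ell=\ln(2\kappa r_0)+\gamma_E .
\end{equation}
In units $\kappa=1$ we have $w^2=-1$, $2mw=-D$ and $4m^2=-D^2$. The integrals are then
\begin{align}
C_E&=-\frac\ell2+\Big(D+\frac52+\frac2D+\frac8{D^2}\Big)\ln\frac{1+x}2
-\Big(D+2+\frac2D+\frac4{D^2}\Big)\ln x+\frac{(x-1)^2}2+\frac{13+6x+5x^2}{8(1+x)^2},\nonumber\\
W_E&=x^2\ln\frac{1+x}2+\frac{(x-1)^3}{4(1+x)}+\frac{5-3x^2}{2(1+x)^2},\nonumber\\
C_M&=-\frac{3\ell}2+\Big(\frac12+\frac6D+\frac8{D^2}\Big)\ln\frac{1+x}2
-\Big(2+\frac6D+\frac4{D^2}\Big)\ln x+\frac{13+6x+5x^2}{8(1+x)^2},\nonumber\\
W_M&=-\ell+\ln\frac{1+x}2-\frac x{(1+x)^2}.
\label{closed}
\end{align}
For large $D$ they give
\begin{equation}
\label{large}
K_E=D\Big(\frac12\ln D-\ln4+\frac34\Big)+O(\ln D),\qquad K_M=O(\ln D).
\end{equation}
The poles at $D=0$ cancel, and for small $D$
\begin{equation}
\label{small}
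K_E=\frac34-\frac\ell2-\frac{11}{16}D+\frac{31}{48}D^2+\dots,\qquad
K_M=-\frac34-\frac{5\ell}2-\frac1{16}D+\dots .
\end{equation}
The terms linear in $D$ determine our main result, and they can be verified without Eq.~(\ref{closed}).
We insert $h=\frac12e^{-r}-\frac D8(1+r)e^{-r}+\dots$ in Eqs.~(\ref{CE})--(\ref{WM}). The coefficients of $D$ in
$K_E$ and $K_M$ are then, respectively,
\begin{equation}
\int_0^\infty dr\,e^{-2r}\Big(-\frac14-r-\frac54r^2\Big)=-\frac{11}{16},\qquad
\int_0^\infty dr\,e^{-2r}\Big(-\frac32+\frac32r+\frac54r^2\Big)=-\frac1{16}.
\end{equation}

The frequency integral can now be done by residues.
Apart from the term in $\ell$, the function $K$ depends on $w$ only through $x=\sqrt{1+2m/w}$.
This part is analytic for ${\rm Re}\,w>0$ and bounded at infinity.
We close the contour to the right, pick up the pole at $w=\varepsilon$, and subtract the semicircle $|w|=\sigma$,
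on which Eq.~(\ref{large}) applies. For the term in $\ell$ we use
$\int_{-\infty}^\infty\frac{d\omega}{2\pi}\frac{\varepsilon^2}{\varepsilon^2+\omega^2}\ln|\omega|=\frac\varepsilon2\ln\varepsilon$.
The part of order $\alpha^6$ from $|w|>\sigma$ is therefore
\begin{equation}
\label{high}
\delta M_>=-\frac{4\alpha}{n^3a^4}\Big\{\alpha_E\Big[\frac{\varepsilon}{2m}K_E(\varepsilon)
-\frac12\ln\frac{2m}\sigma+\ln4-\frac34\Big]+\beta_M\frac{\varepsilon}{2m}K_M(\varepsilon)\Big\},
\end{equation}
where $K(\varepsilon)$ means Eq.~(\ref{closed}) with $D=2m/\varepsilon$ and $\ell=\ln(2\varepsilon r_0)+\gamma_E$.

Next we treat $|w|<\sigma$. Here the lepton is nonrelativistic and retardation is negligible.
The magnetic term is suppressed by the square of the velocity. Hence $F_E=\alpha f(-w)$ with
\begin{equation}
f({\cal E})=\Big\langle\frac{n_i}{r^2}\,\frac1{H_S-E_S+{\cal E}}\,\frac{n_i}{r^2}\Big\rangle ,
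\end{equation}
where $H_S$ and $E_S$ are the Schr\"odinger Hamiltonian and energy.
We deform this part of the contour into the left semicircle $|w|=\sigma$, so that $f$ is needed only
for $|{\cal E}|\gg m(Z\alpha)^2$. We put $\lambda^2=2m{\cal E}$ and divide space at a radius $\rho$
with $1/|\lambda|\ll\rho\ll a$.

Inside this radius the Coulomb correction is given by the terms proportional to $m^2$ in
Eqs.~(\ref{CE}) and (\ref{WE}), at $\kappa=0$:
\begin{equation}
\label{inner}
4\pi\phi^2Z\alpha\;4m^2\int_0^\rho dr\,(rh'^2-r^3g'h')
=\frac8{n^3a^4{\cal E}}\Big(\frac12-\gamma_E-\ln\frac{\lambda\rho}2\Big).
\end{equation}
Outside it the resolvent equals $1/{\cal E}$, and we need the integral $\langle r^{-4}\rangle_\rho$ over $r>\rho$.
In units $a=1$, the function $y=r^2R_{n0}^2$ obeys $y'''=4qy'+2q'y$ with $q=1/n^2-2/r$.
Dividing by $r$ and integrating from $\rho$ gives
$6\langle r^{-4}\rangle_\rho=(4/n^3)(6/\rho-14)+8/n^5-12\langle r^{-3}\rangle_\rho$.
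The last matrix element is familiar from the recoil correction to the Lamb shift\cite{egs}:
$\langle r^{-3}\rangle_\rho=(4/n^3)\big[\ln\frac n{2\rho}-\gamma_E-H_n+\frac12+\frac1{2n}\big]$. Thus
\begin{equation}
\label{outer}
\langle r^{-4}\rangle_\rho=\frac{4\pi\phi^2}\rho+\frac8{n^3a^4}\Big(\ln\frac\rho a+\gamma_E+N_n\Big),\qquad
N_n=H_n-\frac1{2n}+\frac1{6n^2}-\frac53-\ln\frac n2 .
\end{equation}
The term $1/\rho$ cancels against the inner region at lowest order.
Adding Eqs.~(\ref{inner}) and (\ref{outer}), we obtain
\begin{equation}
f({\cal E})=4\pi\phi^2\sqrt{\frac{2m}{\cal E}}
+\frac8{n^3a^4{\cal E}}\Big(N_n+\frac12-\ln\frac{\lambda a}2\Big)+\dots .
\end{equation}
The first term belongs to order $\alpha^5$. The second, integrated over the semicircle, gives
\begin{equation}
\label{low}
\delta M_<=-\frac{4\alpha\,\alpha_E}{n^3a^4}\Big[N_n+\frac12-\frac12\ln\frac\sigma{2m(Z\alpha)^2}\Big].
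\end{equation}
The parameter $\sigma$ cancels in the sum of Eqs.~(\ref{high}) and (\ref{low}). For any value of $\varepsilon/m$
the shift of order $\alpha^6$ in the model is
\begin{equation}
\label{dipole}
\delta M^{(6)}_{\rm dip}(nS)=-\frac{4\alpha}{n^3a^4}\Big\{\alpha_E\Big[\frac\varepsilon{2m}K_E(\varepsilon)
+N_n+\ln(4Z\alpha)-\frac14\Big]+\beta_M\frac\varepsilon{2m}K_M(\varepsilon)\Big\}.
\end{equation}

For the states with $l\ge1$ the region $r\ll a$ is suppressed by at least $(Z\alpha)^2$.
Only $f=\langle r^{-4}\rangle/{\cal E}$ remains at this order, and we recover the result of Ref.~\cite{eh},
\begin{equation}
\label{nl}
\delta M^{(6)}(nl)=-\frac{\alpha\,\alpha_E}2\langle r^{-4}\rangle
=-\frac{2\alpha\,\alpha_E}{n^5a^4}\,\frac{3n^2-l(l+1)}{l(l+1)(2l-1)(2l+1)(2l+3)} .
\end{equation}

Three known results check the calculation. First, for $\varepsilon\gg m$ the integral of Eq.~(\ref{F0}) is
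\begin{equation}
\delta M^{(5)}=-m\alpha\phi^2\Big\{\alpha_E\Big[5\ln\frac{2\varepsilon}m+\frac{19}6\Big]
-\beta_M\Big[\ln\frac{2\varepsilon}m-\frac16\Big]\Big\},
\end{equation}
which agrees with Eq.~(8) of Ref.~\cite{fp}.
Second, for $\varepsilon\ll m$, Eqs.~(\ref{large}), (\ref{dipole}) and (\ref{nl}) give
$\frac{\alpha\alpha_E}{4a^4}\big[\frac16+\ln\frac{2m(Z\alpha)^2}\varepsilon\big]$ for the $2P-2S$ interval.
This is Eq.~(9) of Ref.~\cite{pachucki}.
Third, for one bound unit charge with mean square radius $\langle R^2\rangle$ we have
$\sum\alpha_E\varepsilon=\frac23\alpha\langle R^2\rangle$. The cutoff then enters the electric part of
Eq.~(\ref{dipole}) as $\frac{2\pi}3\alpha^3\phi^2\langle R^2\rangle\ln r_0$.
This is opposite to the short distance logarithm in the elastic correction, Eq.~(68) of Ref.~\cite{ppy},
in accord with the cancellation found there for the deuteron.

\vspace{0.3cm}
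We now pass from the model to the real proton, for which we expand in $m$ divided by the hadronic scale.
We average over the hyperfine structure and continue to treat the proton as static.
At low momenta its structure is described by local operators\cite{hlps}.
An operator whose coefficient has dimension (length)$^k$ contributes a term $m^{k+1}$ to the energy, up to logarithms.
For $k=2$ the operators are the charge radius term and the contact term $\psi^\dagger\psi$ at the origin.
For $k=3$ they are
\begin{equation}
\alpha_E\vec E^{\,2},\qquad \beta_M\vec B^{\,2},\qquad m\bar\psi\psi,\qquad \psi^\dagger iD_0\psi,
\end{equation}
where $D_0$ is the covariant time derivative. The contact operator with a spatial derivative is removed by the Dirac equation.
The proton and a model with the same $\alpha_E$ and $\beta_M$ can therefore differ in the term $m^4$
only through the last two operators. These could enter at order $\alpha^6$ in two ways, and both give zero.

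The first way is a coefficient from two-photon exchange, multiplied by a correction of order $Z\alpha$ to the matrix element.
By Eq.~(\ref{wf}), both $\psi^\dagger\psi$ and $\bar\psi\psi$ equal $\phi^2(1-2mZ\alpha r)$ to this order,
so there is no correction at the origin. The Coulomb potential in $D_0$ adds only the power divergence
$Z\alpha\phi^2/r_0$, which renormalizes the contact term with $k=2$.

The second way is a coefficient from three-photon exchange.
The contact coefficients are obtained by expanding the integrand of the forward amplitude
in a Taylor series in $m$ at fixed photon momenta\cite{bs}.
For $j$ photons with momenta $q_1+\dots+q_j=0$, the lepton enters through $T/(4m)$ with $p=(m,\vec0\,)$, where
\begin{equation}
T(p,m)=\sum_{\rm perm}{\rm Tr}\Big[(\gamma\cdot p+m)\,\gamma^{\mu_1}\frac1{\gamma\cdot(p+q_1)-m}\,\gamma^{\mu_2}
\cdots\gamma^{\mu_j}\Big].
\end{equation}
The hadronic tensor that multiplies $T$ is independent of $m$.
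The trace is even in $m$ at fixed $p$. Charge conjugation reverses the order of the vertices
and gives $T(-p,m)=(-1)^jT(p,m)$, as in Furry's theorem.
Hence $T/m$ is odd in $m$ for two photons and even in $m$ for three.
Three-photon contact terms are thus proportional to $\phi^2$, $m^2\phi^2$, and so on.
There is none proportional to $m\phi^2\propto m^4$.

It follows that the term $m^4$ of Eq.~(\ref{dipole}) holds for the real proton.
We extract it with Eq.~(\ref{small}). Both $\varepsilon$ and $r_0$ drop out, as they must, and we obtain
\begin{equation}
\label{main}
\delta M^{(6)}(nS)=\frac{4\alpha\,(m_rZ\alpha)^4}{n^3}\Big\{\alpha_E\Big[\ln\frac n{8Z\alpha}-H_n+\frac1{2n}
-\frac1{6n^2}+\frac{125}{48}\Big]+\frac{\beta_M}{16}\Big\}.
\end{equation}
We have inserted the reduced mass $m_r$. This is correct for the logarithm and for the dependence on $n$,
which come from the nonrelativistic region. The constants have corrections of order $m/M$, which we have not calculated.
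The whole three-photon structure correction for $Z=1$ is
\begin{equation}
\label{total}
E^{(6)}(nS)=E^{(6)}_{\rm el}(nS)+\delta M^{(6)}(nS)+\alpha^3\phi^2\big[c_0+c_2m^2+\dots\big],
\end{equation}
where $E^{(6)}_{\rm el}$ is the known elastic part\cite{ppy} and the dots start at $m^3$.
The hadronic constants $c_0$ and $c_2$ depend neither on $n$ nor on the lepton.
They correspond to the two effective radii of Ref.~\cite{ppy}, and we do not determine them.
The term $c_0$ is equivalent to a change of the squared proton radius $r_p^2$ by $3\alpha^2c_0/(2\pi)$,
the same for the electron and the muon. It cancels when the radii from the two atoms are compared.
Equation~(\ref{main}) is the leading inelastic term of three-photon exchange that does not cancel.

\vspace{0.3cm}
Let us apply the result to muonic hydrogen. We use $m_r=94.96$ MeV and the polarizabilities
from Compton scattering\cite{pdg}, $\alpha_E=11.2(4)\times10^{-4}$ fm$^3$ and $\beta_M=2.5(4)\times10^{-4}$ fm$^3$.
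Then $\alpha^5m_r^4\alpha_E=0.2453\,\mu$eV, and
\begin{equation}
\delta M^{(6)}(1S)=4.70\,\mu{\rm eV},\qquad
\delta M^{(6)}(2S)=0.596\,\mu{\rm eV},\qquad
\delta M^{(6)}(2P)=-0.005\,\mu{\rm eV}.
\end{equation}
The magnetic field of the muon accounts for only $0.002\,\mu$eV of the $2S$ value.
The combination $8\,\delta M^{(6)}(2S)-\delta M^{(6)}(1S)=(4\ln2-\frac52)\,\alpha^5m_r^4\alpha_E=0.067\,\mu$eV
is unaffected by $c_0$ and $c_2$. The Lamb shift changes by
\begin{equation}
\label{lamb}
\delta M^{(6)}(2P)-\delta M^{(6)}(2S)=-\frac{\alpha^5m_r^4}2\Big\{\alpha_E\Big[\ln\frac1{4\alpha}+\frac{65}{48}\Big]
+\frac{\beta_M}{16}\Big\}=-0.60(7)\,\mu{\rm eV}.
\end{equation}

The error is an estimate and not a bound. Its main source is that the muon is not very light
on the hadronic scale. We gauge this with the closed form (\ref{closed}).
The quantity $(K_E-\frac34+\frac\ell2)/D$ tends to $-0.69$ as $D\to0$.
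It equals $-0.41$ at $\varepsilon=376$ MeV ($x=5/4$) and $-0.20$ at $\varepsilon=169$ MeV ($x=3/2$),
just above the pion threshold. These values would change Eq.~(\ref{lamb}) by $6\%$ and $10\%$.
We take $10\%$ and add in quadrature $4\%$ for $\alpha_E$ and $2\%$ for recoil.
Radiative corrections to two-photon exchange form a separate class, treated in Ref.~\cite{review}.

Adding Eq.~(\ref{lamb}) changes the three-photon entry of Ref.~\cite{review} from $-1.3(3)\,\mu$eV to
$-1.9(3)\,\mu$eV, where we retain their uncertainty for $c_0$ and $c_2$.
The Lamb shift depends on the radius as $-5.2259\,r_p^2$ meV$/$fm$^2$, so their value $r_p=0.84060(39)$ fm
decreases by $7\times10^{-5}$ fm. This is within its present error, which is dominated by two-photon exchange
and by the measurement. The correction is $500$ times smaller than the original discrepancy and has the opposite sign.
Recent spectroscopy of ordinary hydrogen gives $r_p=0.8406(15)$ fm\cite{mpq}, in agreement with the muonic value.

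In electronic hydrogen the higher powers of $m$ are negligible.
Equation~(\ref{main}) gives $0.95$ Hz for the $1S$ state and $0.12$ Hz for the $2S$ state.
These shifts are far below the present uncertainty of the theory.

\vspace{0.2cm}
In summary, a proton mass shift linear in the field of the lepton adds nothing to the known energy levels.
We have calculated the Coulomb correction of order $\alpha^6$ to the quadratic shift.
Equation~(\ref{dipole}) gives it for dipole excitations of any energy, and so connects the
nonrelativistic Coulomb distortion with the relativistic regime.
For the proton, charge conjugation excludes a three-photon contact term of order $m^4$, and the shift at this order
is given by Eqs.~(\ref{nl}) and (\ref{main}) in terms of the two measured polarizabilities.
It should be included in the Lamb shift of muonic hydrogen.

\end{document}
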